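\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\del}{\partial}
\newcommand{\CR}{\bar{\partial}}
\newcommand{\eps}{\epsilon}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fixed points of Schr\"odinger equations of convolution type]
{Fixed points and Floer curves for\\ Schr\"odinger equations of convolution type:\\
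a counterexample and a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Fabert's paper arXiv:1904.08830 asserts that a time-periodic
Schr\"odinger equation of convolution type with small Hofer norm has infinitely
many fixed points on projective Hilbert space, joined by Floer curves to those of
the free equation. We show that this is false as stated: there are equations in
this class, of arbitrarily small Hofer norm, with no fixed point at all. We then
prove that the entire conclusion holds, with no bound on the Hofer norm, once a
generic potential and almost any constant potential are added. The proof consists
of two contraction arguments and uses neither Floer homology nor Gromov--Floer
compactness.
\end{abstract}

\maketitle
\tableofcontents

\section{Hamiltonian flows on projective Hilbert space}

Schr\"odinger equations on the circle $S^1=\IR/2\pi\IZ$ are Hamiltonian systems
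with infinitely many degrees of freedom, see \cite{K}. Their phase space is
$\IH=L^2(S^1,\IC)$, with norm $|\cdot|$, Hermitian product $\la\cdot,\cdot\ra$ and
orthonormal basis $e_m=(2\pi)^{-1/2}e^{imx}$, $m\in\IZ$. Gradients are taken with
respect to $\la\cdot,\cdot\ra_{\IR}=\Re\la\cdot,\cdot\ra$, and the Hamiltonian
vector field of a function is $i$ times its gradient. If the function is invariant
under the action of $U(1)$, its flow descends from the unit sphere to the
projective space $\IP(\IH)$, which carries the quotient (Fubini--Study) metric.

The basic example is the free equation $i\del_tu=-\Delta u$. Its flow
$\phi^0_t=e^{it\Delta}$ multiplies $e_m$ by $e^{-im^2t}$, so the points
$u^0_n=[e_n]$ of $\IP(\IH)$ are fixed by $\phi^0_1$. On $\IC\IP^k$ every Hamiltonian
diffeomorphism has at least $k+1$ fixed points, by theorems of Fortune \cite{Fo} and
Floer \cite{Fl}. In \cite{F}, Fabert states an infinite-dimensional analogue for
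smoothing perturbations of the free equation. We show that this statement is false,
so that it admits no proof in its original form, and we prove a corrected version.
All references to \cite{F} are to the arXiv text.

\section{Equations of convolution type and their fixed points}

Put $\IT^2=S^1\times\IR/\IZ$, with coordinates $(x,t)$. Fix
$\psi\in C^\infty(S^1,\IR)$ and a smooth function
$f=f(w,x,t):[0,\infty)\times\IT^2\to\IR$, and write $\Psi u=u*\psi$. Then
$\Psi e_m=\psi_me_m$, where $\psi_{-m}=\overline{\psi_m}$ and $\psi_m$ decays
\emph{rapidly}, that is, faster than every power of $|m|$.

\begin{definition}[\cite{F}]
The \emph{equation of convolution type} given by $\psi$ and $f$ is
\begin{equation}\label{nls}
i\del_tu=-\Delta u+N_t(u),\qquad
N_t(u)=\Psi^*\big(\del_1f(|\Psi u|^2,x,t)\,\Psi u\big).
\end{equation}
Here $|\Psi u|$ inside $f$ is the pointwise modulus, and $N_t=-\nabla F_t$ for
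\[F_t(u)=-\frac12\int_0^{2\pi}f(|\Psi u|^2,x,t)\,dx.\]
\end{definition}

Since $\Psi$ is bounded from $\IH$ to $C^0(S^1)$, the function $F_t$ is smooth, with
derivatives bounded on bounded sets. Since $\la N_t(u),u\ra$ is real, solutions of
\eqref{nls} have constant norm. We obtain a flow $\phi_t$ on
$\IP(\IH)$.\footnote{Our sign for the free flow is the one dictated by the equation;
\cite[proposition 2.1]{F} prints the opposite one. The counterexample is unaffected,
since the substitution $t\mapsto-t$, $f\mapsto-f$ exchanges the two conventions.}

We make two normalizations. First, $f(0,x,t)=0$, which changes $F_t$ only by a
function of $t$. Second, $\psi_m=\psi_{-m}\geq0$, so that $\Psi^*=\Psi$. This is
achieved by the unitary map which multiplies $e_m$ by the phase of $\psi_m$. That
map commutes with $\phi^0_t$ and fixes every $u^0_n$.

Let $X=L^2(\IT^2,\IC)$, with norm $\|\cdot\|$, orthonormal basis
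$e_{m,p}=e^{2\pi ipt}e_m$ and coefficients $\hat u(m,p)=\la u,e_{m,p}\ra$. The
operator $K=-i\del_t-\Delta$ is self-adjoint on $X$, with
\[Ke_{m,p}=(m^2+2\pi p)\,e_{m,p}.\]
A point of $\IP(\IH)$ is fixed by $\phi_1$ exactly when the corresponding solution
of \eqref{nls} has the form $e^{-i\lambda t}u(t)$, with $\lambda\in\IR$ and $u$
one-periodic. Fixed points are therefore the points $[u(0)]$ for the weak solutions
$u\in C^0(\IR/\IZ,\IH)$ of
\begin{equation}\label{fix}
(K-\lambda)u+N_t(u)=0,\qquad |u(t)|=1,\qquad\lambda\in\IR.
\end{equation}
As in \cite{F}, we identify such a fixed point with the path
$u^1(t)=\phi^0_{-t}[u(t)]$.

Let $G_t=F_t\circ\phi^0_t$, viewed on $\IP(\IH)$, and $\CR=\del_s+i\del_t$. Fix a
smooth function $\varphi$ with $\varphi(s)=0$ for $s\leq-1$, $\varphi(s)=1$ for
$s\geq0$ and $0\leq\varphi'\leq2$.

\begin{definition}[\cite{F}]
A \emph{Floer curve} is a smooth map $\tilde u:\IR^2\to\IP(\IH)$ with
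\[\CR\tilde u+\varphi(s)\nabla G_t(\tilde u)=0,\qquad
\tilde u(s,t+1)=\phi^0_{-1}(\tilde u(s,t)).\]
It \emph{connects} $u^0_n$ and $u^1$ if $\tilde u(s,\cdot)$ converges uniformly to
$u^0_n$ along some sequence $s\to-\infty$, and to $u^1$ along some sequence
$s\to+\infty$.
\end{definition}

\section{Statement of the main theorems}

Consider the following property of the pair $(\psi,f)$.
\begin{itemize}
\item[(P)] There are pairwise different fixed points $u^1_n$, $n\in\IN$, of $\phi_1$
and, for every $n$, a Floer curve connecting $u^0_n$ and $u^1_n$.
\end{itemize}
Let $|||F|||=\int_0^1(\sup F_t-\inf F_t)\,dt$ be the Hofer norm on $\IP(\IH)$.

\begin{assertion}[{\cite[theorem 3.4]{F}}]\label{claim}
If $|||F|||<\pi/2$, then {\rm(P)} holds.
\end{assertion}

Let $\VV$ be the Fr\'echet space $C^\infty(\IT^2,\IR)$. A subset is \emph{residual}
if it contains a countable intersection of dense open sets. Residual sets are dense,
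by Baire's theorem.

\begin{theorem}\label{false}
Suppose that $\psi_m\neq0$ for all $m$, for instance $\psi_m=e^{-m^2}$. For $V$ in a
residual subset of $\VV$, the time-one map of the equation with
$f(w,x,t)=V(x,t)\,w$ has no fixed point in $\IP(\IH)$.
\end{theorem}

These $f$ are admitted in \cite{F}, and they satisfy
$|||F|||\leq\|V\|_\infty\max_m\psi_m^2$. Since $V$ can be taken arbitrarily small,
\emph{assertion \ref{claim} is false}, and it remains false with any smaller positive
constant in place of $\pi/2$. Nevertheless, (P) holds for most equations in the
following sense.

\begin{theorem}\label{true}
Let $\psi$ and $f$ be arbitrary. For every $V$ in a residual subset of $\VV$ and for
Lebesgue almost every $c\in\IR$, property {\rm(P)} holds for $\psi$ and
$f+(V+c)\,w$. The fixed points come from smooth solutions of \eqref{nls}, and the
Floer curves converge as $s\to\pm\infty$, not only along sequences.
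\end{theorem}

In particular, for each $\psi$ the set of $f$ with property (P) is
$C^\infty$-dense. The exceptional null set cannot be removed. Indeed, for $f=0$ and
$\psi$ as in theorem \ref{false}, a generic $V$ lies in both residual sets, and then
$c=0$ is exceptional.

\begin{remark}
The argument of \cite{F} breaks down in the proof of its proposition 7.1. There the
normal component of the gradient on $\IP(\IH)$ is said to have rapidly decaying
Fourier coefficients, by a lemma about the gradient on $\IH$. But in the affine
coordinates $z_m=\hat u(m)/\hat u(n)$ a vector $Y\in\IH$ has the components
$(\hat Y(m)-z_m\hat Y(n))/\hat u(n)$, and the second term decays no faster than
$z_m$ itself. This term shifts the small divisors. Already for $f=cw$ they are
\[m^2-n^2+2\pi p+c\psi_m^2-c\psi_n^2.\]
The last summand does not tend to zero as $m\to\infty$, so the diophantine properties
of $\pi$ do not control these numbers.
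\end{remark}

\begin{remark}
We comment on earlier work and on the scope of the results.
\begin{itemize}
\item[i)] For rank one perturbations of operators with dense point spectrum,
eigenvalues disappear for generic coupling, by Gordon \cite{G1} and del Rio, Makarov
and Simon \cite{DMS}. For almost every coupling they persist under the condition of
Simon and Wolff \cite{SW}. Our two theorems show the same contrast. The first half
of the proof of theorem \ref{false} is a simple case of Gordon's principle \cite{G2}
that eigenvalues present for an open set of parameters have continuous branches.
\item[ii)] Our fixed points come from a Lyapunov--Schmidt reduction with exclusion of
parameters, a method going back to Craig and Wayne \cite{CW}. The closest results
are those of Duclos, \v S\v tov\'\i\v cek and Vittot \cite{DSV} on linear Floquet
operators, and of Gentile and Procesi \cite{GP} on smoothing nonlinearities. Fabert
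and Lamoree \cite{FL} study forced periodic solutions in linear Hilbert space, with
no free phase $\lambda$. Our counterexample does not concern their result.
\item[iii)] Our Floer curves come from H\"ormander's method of convex weights
\cite{H}, applied to the homogeneous lift of the Hamiltonian used by Fortune
\cite{Fo}. They have all the properties required in (P). We do not claim the energy
bound $2|||F|||$ that appears in the proof in \cite{F}, and the way we match the
fixed points with the $u^0_n$ is arbitrary.
\end{itemize}
\end{remark}

Apart from textbook analysis, we use two classical facts. By Weyl \cite{W}, the
sequence $m^2/2\pi$ is equidistributed modulo one. By Mahler \cite{M},
$|\pi-k/l|>l^{-42}$ for all integers $k,l\geq2$. No result of \cite{F} is used.

Section \ref{s:false} contains the proof of theorem \ref{false}. In section
\ref{s:fix} we find fixed points at high frequencies, where the nonlinearity is very
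weak. In section \ref{s:floer} we connect such fixed points to any $u^0_n$; no small
divisors occur there. Section \ref{s:end} combines the two steps.

\section{Resonances and the absence of fixed points}\label{s:false}

An eigenvalue which survives all small changes of $V$ can be pushed onto one of the
numbers $m^2+2\pi p$ with $m$ large. At such an exact resonance one Fourier
coefficient has to vanish, and a small change of $V$ prevents this.

\begin{proof}[Proof of theorem \ref{false}]
By \eqref{fix}, a fixed point gives a unit eigenvector $u\in X$ of the self-adjoint
operator $K_V=K+\Psi V\Psi$. The eigenvalue equation is equivalent to
\begin{equation}\label{coef}
(m^2+2\pi p-\lambda)\,\hat u(m,p)+\psi_m\,\widehat{V\Psi u}(m,p)=0
\quad\text{for all }m,p.
\end{equation}
Since $\Psi$ is injective, every unit vector of $X$ is the centre of a closed ball
$\mathcal B$ such that, for some $(j,q)\in\IZ^2$ and $\delta>0$,
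\begin{equation}\label{ball}
\Re\la u,u'\ra\geq\tfrac12,\qquad\Re\la\Psi u,\Psi u'\ra>0,\qquad
|\hat u(j,q)|\geq\delta\qquad\text{for all }u,u'\in\mathcal B.
\end{equation}
As $X$ is separable, countably many such balls cover the unit sphere. Fix one of
them and $\ell\in\IN$. Let $\mathcal A$ be the set of $V\in\VV$ for which $K_V$ has
an eigenvector in $\mathcal B$ with eigenvalue in $[-\ell,\ell]$. It suffices to show
that $\mathcal A$ is closed and has empty interior. It is closed because
$\mathcal B$ is weakly compact and \eqref{coef} passes to the limit when $V$
converges uniformly, $\lambda$ converges and $u$ converges weakly.

If $V,V'\in\mathcal A$ have eigenvectors $u,u'\in\mathcal B$ with eigenvalues
$\lambda,\lambda'$, then
\[(\lambda-\lambda')\la u,u'\ra=\la(V-V')\Psi u,\Psi u'\ra.\]
By \eqref{ball}, the eigenvalue is therefore a well-defined function $\lambda(V)$ on
$\mathcal A$. It is Lipschitz for the supremum norm, and $\lambda(V)\neq\lambda(V')$
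if $V-V'$ is a nonzero constant.

Suppose that $\mathcal A$ has an interior point. Then there are a real trigonometric
polynomial $V_0$, an $r\in\IN$ and a $\rho>0$ such that $V_0+W\in\mathcal A$ for all
$W\in\VV$ with $\|W\|_{C^r}\leq2\rho$. Choose a compact interval $J$ of positive
length strictly between $\lambda(V_0)$ and $\lambda(V_0+\rho)$. By Weyl's theorem
there are pairs $(m,p)$ with $m\to+\infty$ and $m^2+2\pi p\in J$. For them put
\[W_m=2m^{-2r-1}\cos\big((m-j)x+2\pi(p-q)t\big).\]
Since $p=O(m^2)$, we have $\|W_m\|_{C^r}\to0$. For large $m$ the function
$c\mapsto\lambda(V_0+W_m+c)$ is thus defined and continuous on $[0,\rho]$, and its
two end values lie on opposite sides of $J$. Hence it equals $m^2+2\pi p$ at some
$c\in[0,\rho]$.

Let $u\in\mathcal B$ be a corresponding eigenvector. Since $\psi_m\neq0$, equation
\eqref{coef} says that the $(m,p)$ coefficient of $(V_0+c+W_m)\Psi u$ vanishes. Thus
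\[\psi_j\hat u(j,q)=-\psi_{2m-j}\,\hat u(2m-j,2p-q)
-m^{2r+1}\big\la(V_0+c)\Psi u,e_{m,p}\big\ra.\]
The last inner product is $O(\max_{|k-m|\leq d}\psi_k)$, where $d$ is the degree of
$V_0$. By the rapid decay of $\psi_k$, the right side tends to zero as $m\to\infty$.
The left side has modulus at least $\psi_j\delta>0$, a contradiction.
\end{proof}

\section{Fixed points and the small divisor problem}\label{s:fix}

For $n\geq2$ let $P_n$ be the orthogonal projection of $X$ onto the plane $E_n$
spanned by $e_{n,0}$ and $e_{-n,0}$. For $V\in\VV$ put
\[\beta_n=|\la Ve_{n,0},e_{-n,0}\ra|,\qquad\eps_n=\psi_n+\|\Psi VP_n\|.\]
Both sequences decay rapidly. For $\eps_n$ this holds because the $(m,p)$
coefficient of $\Psi Ve_{\pm n,0}$ is $\psi_m$ times the $(m\mp n,p)$ Fourier
coefficient of $V$, and one of $|m|$, $|m\mp n|$ is at least $n/2$. We call $n$ a
\emph{gap} of $V$ if $\beta_n^2>\eps_n$. At a gap, $V$ splits the double eigenvalue
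$n^2$ of $K$ by enough to dominate all error terms.

\begin{lemma}\label{gaps}
The set of $V\in\VV$ with infinitely many gaps is residual.
\end{lemma}

\begin{proof}
The set of $V$ with a gap $n\geq n_0$ is open, so it suffices to show that it is
dense. Given $V$ and $k$, consider $V+2n^{-k}\cos(2nx)$, which tends to $V$ in
$C^{k-1}$ as $n\to\infty$. The added term raises $\eps_n$ by at most
$2(\psi_n+\psi_{3n})$, while $\beta_n$ becomes at least $n^{-k}-\beta_n(V)$. So $n$
is a gap of the new potential when $n$ is large.
\end{proof}

\begin{proposition}\label{points}
Suppose that $V=\del_1f(0,\cdot,\cdot)$ has infinitely many gaps. For almost every
$c\in\IR$, equation \eqref{fix} for $f+cw$ has a smooth solution $u_n$ for every
sufficiently large gap $n$. The distance from $u_n(t)$ to $\IC e_n+\IC e_{-n}$ tends
to zero as $n\to\infty$, uniformly in $t$.
\end{proposition}

\begin{proof}
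It suffices to treat $|c|\leq c_0$ for an arbitrary $c_0$. Let $n$ be a large gap.
We drop the index $n$ from $P,E,\beta,\eps$, and write $b=\psi_n$ and $V_c=V+c$. If
$b=0$ we take $u_n=e_n$, so assume $b>0$. The letter $C$ denotes varying constants
independent of $n$ and $c$. Note that $b\leq\eps<\beta^2\leq C$ and that
$\eps^{1/2}n^C\to0$ for every $C$.

\smallskip
\noindent\emph{Step 1: A truncated resolvent.}
With $\tau=82$ we have
\begin{equation}\label{dio}
|m^2+2\pi p-n^2|\geq(n+|m|)^{-\tau}\quad\text{for }(m,p)\neq(\pm n,0).
\end{equation}
Indeed, if the left side is less than one, then $2\leq|2p|\leq|n^2-m^2|\leq(n+|m|)^2$,
and Mahler's inequality bounds it below by $|2p|^{-41}$.

Put $\gamma_m=(n+|m|)^{-2\tau-2}$. Call $\lambda$ \emph{resonant} if
$|m^2+2\pi p-\lambda|<\gamma_m$ for some $(m,p)\neq(\pm n,0)$. By \eqref{dio}, $n^2$
is not resonant, and for $r\leq1$
\begin{equation}\label{meas}
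\operatorname{meas}\{\lambda\text{ resonant}:|\lambda-n^2|\leq r\}\leq Cr^2.
\end{equation}
To see this, note that a pair $(m,p)$ contributes only if $(n+|m|)^{-\tau}\leq2r$, in
which case $\gamma_m\leq4r^2(n+|m|)^{-2}$. For each $m$ at most one $p$ contributes.

Let $h_m(\xi)=\xi/\max(\xi^2,\gamma_m^2)$. For $|\lambda-n^2|\leq1$ define
$R(\lambda)$ to be zero on $E$ and
\[R(\lambda)e_{m,p}=h_m(m^2+2\pi p-\lambda)\,e_{m,p}\quad\text{for }(m,p)\neq(\pm n,0).\]
If $\lambda$ is not resonant, then $(K-\lambda)R(\lambda)=1-P$. We have
$|h_m(\xi)|^2\leq\max(\xi^2,\gamma_m^2)^{-1}$, and the same bound holds for
$|h_m'(\xi)|$. Summing over $p$ and then over $m$, we find that
$\lambda\mapsto R(\lambda)\Psi$ has norm and Lipschitz constant at most
$C(\sum_m\psi_m^2\gamma_m^{-4})^{1/2}\leq n^C$ in the Hilbert--Schmidt norm. The same
holds for the self-adjoint operator
\[T(\lambda)=\Psi R(\lambda)\Psi.\]
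Both operators are diagonal. By Cauchy--Schwarz, these bounds therefore also hold in
the norm of operators $X\to C^0(\IT^2)$. Finally,
$T(\lambda)VP=(R(\lambda)\Psi)(\Psi VP)$ has norm and Lipschitz constant at most
$\eps n^C$.

\smallskip
\noindent\emph{Step 2: The linear part.}
Let $T_0=T(n^2)$, and let $\Pi$ be the orthogonal projection onto
$Y=(\ker T_0)^\perp$. On $Y$ the operator $A=T_0^{-1}+\Pi V\Pi$ is self-adjoint with
compact resolvent. Put $\Lambda=c_0+1+\|V\|_\infty$. On the spectral subspace of $A$
for $[-c_0-1,c_0+1]$ we have $\|T_0^{-1}y\|\leq\Lambda\|y\|$. So the dimension of
this subspace is at most the number of eigenvalues of $T_0^{-1}$ in
$[-\Lambda,\Lambda]$, which is at most $\Lambda^2\|T_0\|_{HS}^2\leq n^C$.

Removing a short interval for each of these eigenvalues of $A$, we obtain a closed
set $I_n\subset[-c_0,c_0]$, with complement of measure at most $n^{-2}$, on which
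$Z_c=(A+c)^{-1}\Pi$ has norm at most $n^C$. The identities
\[Z_c+T_0V_cZ_c=T_0=Z_c+Z_cV_cT_0\]
show that $1+V_cT_0$ has the inverse $M_c=1-V_cZ_c$. Since
$M_c-M_{c'}=(c'-c)M_cT_0M_{c'}$, the map $c\mapsto M_c$ has norm and Lipschitz
constant at most $n^C$ on $I_n$.

\smallskip
\noindent\emph{Step 3: The contraction.}
On $E$ the operator $PVP$ has orthonormal eigenvectors $\zeta_\pm$ with eigenvalues
$a\pm\beta$, where $a$ is the mean of $V$. For $c\in I_n$ and $y\in X$ with
$\|y\|\leq\beta$, put $y_\pm=\la y,\zeta_\pm\ra$ and define successively
\begin{gather*}
\zeta=\zeta_++\frac{y_-}{2\beta+y_+}\,\zeta_-,\qquad\mu=a+\beta+c+y_+,\qquad
\lambda=n^2+b^2\Re\mu,\\
z=V_c\zeta+y,\qquad u=\zeta-bR(\lambda)\Psi z,\qquad v=\zeta-T(\lambda)z,\\
g=\del_1f\big(|\Psi u|^2/\|u\|^2,x,t\big)+c.
\end{gather*}
These definitions give
\begin{equation}\label{ids}
Pz=\mu\zeta,\qquad\Psi u=bv,\qquad\|u\|\geq1,\qquad|\lambda-n^2|\leq Cb^2.
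\end{equation}
We want to solve $z=gv$. As $T(\lambda)\zeta=0$, this equation is equivalent to
\[y=\Phi(y,c):=M_c\Big((g-V_c)v-V_cT(\lambda)V\zeta-V_c\big(T(\lambda)-T_0\big)y\Big).\]

Lipschitz constants now refer to the metric $\|y-y'\|+|c-c'|$. The vector $\zeta$ is
bounded by $C$ and has Lipschitz constant at most $C/\beta$. By step 1, the functions
$u,v\in C^0(\IT^2)$ are bounded by $n^C$ and have Lipschitz constants at most
$n^C/\beta$. Writing $\del_1f=V+wf_1$ with $f_1$ smooth, we have
\[g-V_c=w\,f_1(w,x,t)\quad\text{at}\quad w=b^2|v|^2/\|u\|^2\leq1.\]
Thus the first and third terms in the bracket defining $\Phi$ carry a factor
$b^2\leq\eps$, and the second carries a factor $\eps$ by step 1. Since
$\eps/\beta<\eps^{1/2}$, we get for large $n$
\[\|\Phi\|\leq\eps n^C\leq\beta,\qquad
\operatorname{Lip}\Phi\leq\eps n^C/\beta\leq\tfrac14.\]
So for each $c\in I_n$ there is a unique fixed point $y(c)$ with
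$\|y(c)\|\leq\beta$, and $\|y(c)-y(c')\|\leq|c-c'|/3$. For the corresponding values
of $\lambda$ this gives
\begin{equation}\label{twist}
|\lambda(c)-\lambda(c')|\geq\tfrac12b^2|c-c'|.
\end{equation}

\smallskip
\noindent\emph{Step 4: Removing the truncation.}
By \eqref{meas}, \eqref{ids} and \eqref{twist}, the set of $c\in I_n$ for which
$\lambda(c)$ is resonant has measure at most $Cb^{-2}b^4=C\psi_n^2$. The series
$\sum(n^{-2}+\psi_n^2)$ converges. By the Borel--Cantelli lemma, for almost every
$c\in[-c_0,c_0]$ and every large gap $n$ with $\psi_n>0$, we have $c\in I_n$ and
$\lambda(c)$ is not resonant. Fix such $c$ and $n$.

Since $z=gv$ with $g$ real, the number
$\la z,v\ra=\mu\|\zeta\|^2-\la z,T(\lambda)z\ra$ is real. Hence $\mu$ is real, and by
\eqref{ids}
\[(K-\lambda)u=-b^2\mu\zeta-b(1-P)\Psi z=-b\Psi z=-\Psi(g\,\Psi u).\]
Thus $u_n=u/\|u\|$ satisfies the differential equation in \eqref{fix} for $f+cw$.
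The diagonal operators $\del_x^kR(\lambda)\Psi$ are Hilbert--Schmidt for all $k$, so
all $x$-derivatives of $u_n$ are continuous. The equation then shows inductively that
$u_n$ is smooth. Its norm $|u_n(t)|$ is constant in $t$, hence equal to one. Finally,
$\|u-\zeta\|_{C^0}\leq bn^C\to0$.
\end{proof}

\section{Floer curves from a weighted estimate}\label{s:floer}

In this section $C$ denotes constants depending only on $\psi$ and $f$.

\begin{proposition}\label{curves}
For all $\psi$ and $f$ there is a $\delta>0$ with the following property. Let $u$ be
a smooth solution of \eqref{fix} such that $\Psi u(t)$ has norm at most $\delta$ in
$\IH$ for all $t$. Then for every $n$ there is a Floer curve which converges,
uniformly in $t$, to $u^0_n$ as $s\to-\infty$ and to $\phi^0_{-t}[u(t)]$ as
$s\to+\infty$.
\end{proposition}

We first lift the Floer equation to $\IH\setminus\{0\}$. Put
$\bar F_t(v)=|v|^2F_t(v/|v|)$ and $\bar N_t=-\nabla\bar F_t$. Then $\bar N_t$ is
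homogeneous of degree one, and for $|v|=1$
\begin{equation}\label{lift}
\bar N_t(v)=N_t(v)-\big(2F_t(v)+\la N_t(v),v\ra\big)v.
\end{equation}
Consider maps $v:\IR\times\IR/\IZ\to\IH$ satisfying
\begin{equation}\label{floer}
\del_sv=Kv+\varphi(s)\bar N_t(v).
\end{equation}
For $\tilde v=e^{-it\Delta}v$ and $\bar G_t=\bar F_t\circ e^{it\Delta}$ this reads
$\CR\tilde v+\varphi\nabla\bar G_t(\tilde v)=0$, and we have
$\tilde v(s,t+1)=e^{-i\Delta}\tilde v(s,t)$. The projection
$\IH\setminus\{0\}\to\IP(\IH)$ is holomorphic, and by \eqref{lift} it maps
$\nabla\bar G_t$ to $\nabla G_t$. So $[\tilde v]$ satisfies the Floer equation
wherever $v\neq0$.

By \eqref{lift}, $\bar N_t(u)-N_t(u)$ is a real, periodic multiple of $u$. After
multiplying $u$ by a suitable smooth function $\IR/\IZ\to U(1)$, we may therefore
assume that
\begin{equation}\label{eigen}
Ku+\bar N_t(u)=\mu u\quad\text{with a constant }\mu\in[0,2\pi).
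\end{equation}
Since $f(0,x,t)=0$, formula \eqref{lift} also gives $|\bar N_t(u)|\leq C\delta$.
Write
\[\bar N_t(u+\xi)=\bar N_t(u)+B_t\xi+Q_t(\xi),\]
where $B_t$ is the derivative of $\bar N_t$ at $u(t)$. Being minus a Hessian, $B_t$
is symmetric for $\la\cdot,\cdot\ra_\IR$. We have $\|B_t\|\leq C_0$ with $C_0$
independent of $u$. Moreover $Q_t(0)=0$ and
\begin{equation}\label{quad}
|Q_t(\xi)-Q_t(\xi')|\leq C(|\xi|+|\xi'|)\,|\xi-\xi'|
\quad\text{for }|\xi|,|\xi'|\leq\tfrac12.
\end{equation}

With $L=12C_0+1$ we introduce the weights
\[\chi(s)=L\sqrt{1+s^2}-(L+1)s,\qquad\rho(s)=\min(1,e^{-2s}).\]
Up to bounded terms, $\chi(s)$ equals $-s$ for $s\geq0$ and $(2L+1)|s|$ for $s\leq0$.
Also $\rho\leq e^\chi$, and $\chi''=L(1+s^2)^{-3/2}\geq2C_0\varphi'$ on $\IR$.

\begin{lemma}\label{inverse}
Let $D=\del_s-K+\mu-\varphi B_t$. To each measurable $h:\IR\times\IR/\IZ\to\IH$ with
$\sup|h|/\rho<\infty$ one can assign, real-linearly in $h$, a continuous weak
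solution $\xi=Sh$ of $D\xi=h$ with
\[\sup e^{-\chi}|\xi|\leq C\sup|h|/\rho.\]
\end{lemma}

\begin{proof}
We may assume $|h|\leq\rho$. We work in the real Hilbert space $L^2(\IR,X)$. Test
functions $\theta$ are finite sums of terms $\alpha(s)e_{m,p}$ with
$\alpha\in C_c^\infty(\IR,\IC)$. For $\eta=e^\chi\theta$ the formal adjoint of $D$
satisfies
\[e^\chi D^*\theta=-\del_s\eta+A(s)\eta,\qquad A(s)=\chi'-K+\mu-\varphi B.\]
The operator $A(s)$ is symmetric, and $A'=\chi''-\varphi'B\geq\chi''/2$. Expanding
the square and integrating the cross term by parts gives
\[\int\|e^\chi D^*\theta\|^2\,ds
=\int\Big(\|\del_s\eta\|^2+\|A\eta\|^2+\la A'\eta,\eta\ra_\IR\Big)ds
\geq\frac12\int\chi''e^{2\chi}\|\theta\|^2\,ds.\]
Since $\int\rho^2e^{-2\chi}/\chi''\,ds<\infty$, Cauchy--Schwarz shows that
$e^\chi D^*\theta\mapsto\int\la h,\theta\ra_\IR\,ds$ is a well-defined linear
functional of norm at most $C$. Represent it by the unique element $e^{-\chi}\xi$ of
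the closure of its domain. Then $\xi$ depends linearly on $h$, solves $D\xi=h$
weakly, and satisfies $\int e^{-2\chi}\|\xi\|^2\,ds\leq C$.

For the pointwise bound, note that $\tilde\xi=e^{-it\Delta}\xi$ satisfies
\[\CR\tilde\xi=e^{-it\Delta}(h+\varphi B\xi-\mu\xi)\]
as an $\IH$-valued distribution in $z=s+it$. Cutting off the Cauchy kernel, we get
$\tilde\xi=k_1*\CR\tilde\xi+k_2*\tilde\xi$. Here $|k_1|$ and $|k_2|$ are bounded by a
multiple of the function $k$ which is $1/|z|$ on the unit disc and zero elsewhere.
Hence $|\xi|\leq Ck*(|\xi|+|h|)$. Insert this inequality into itself. Since
$k\in L^{4/3}$, Young's inequality gives $k*k\in L^2$, and so
\[|\xi(z)|\leq C\Big(\int_{|z'-z|\leq2}|\xi|^2\Big)^{1/2}+C\sup_{|z'-z|\leq2}|h|
\leq Ce^{\chi(s)}.\]
In the last step we used that $\chi'$ is bounded. Now $\tilde\xi$ and
$\CR\tilde\xi$ are locally bounded, so the convolution formula shows that $\xi$ is
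continuous.
\end{proof}

\begin{proof}[Proof of proposition \ref{curves}]
Choose $p\in\IZ$ with $\nu:=\mu-n^2-2\pi p>2L+1$. For $\sigma>0$ the function
$\xi_0=\sigma e^{-\nu s}e_{n,p}$ satisfies $(\del_s-K+\mu)\xi_0=0$. By \eqref{eigen}
and homogeneity, the map
\[v=e^{\mu s}(u+\xi_0+\xi)\]
solves \eqref{floer} if and only if
\[D\xi=h(\xi):=(\varphi-1)\bar N_t(u)+\varphi B_t\xi_0+\varphi Q_t(\xi_0+\xi).\]

For small $r>0$ put $\delta=r^2$, and choose $\sigma$ such that
$|\xi_0|\leq r^2e^{-2s}$ for $s\geq-1$. Consider the complete metric space of
continuous $\xi$ with $\|\xi\|_\chi:=\sup e^{-\chi}|\xi|\leq r$. For these,
\begin{equation}\label{small}
|\xi_0|+|\xi|\leq Cre^{-s}\leq\tfrac12\quad\text{for }s\geq-1.
\end{equation}
The first term of $h(\xi)$ is supported in $s\leq0$, and the other two in $s\geq-1$.
So \eqref{quad} gives
\[|h(\xi)|\leq Cr^2\rho,\qquad|h(\xi)-h(\xi')|\leq Cr\|\xi-\xi'\|_\chi\,\rho.\]
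By lemma \ref{inverse}, the map $\xi\mapsto Sh(\xi)$ is a contraction of this space
into itself if $r$ is small, depending only on $\psi$ and $f$. Its fixed point yields
a continuous weak solution $v$ of \eqref{floer}.

By \eqref{small}, $v$ has no zeros with $s\geq-1$. The map $t\mapsto\Psi e^{it\Delta}$
is smooth with values in the bounded operators $\IH\to C^0(S^1)$, so $\bar G$ is
smooth on $\IR\times(\IH\setminus\{0\})$. The usual bootstrap with H\"older estimates
for the Cauchy kernel, which hold equally for $\IH$-valued maps, shows that
$\tilde v$ is smooth wherever it is nonzero. On $s<-1$ it is holomorphic and not
identically zero. Its zeros $z_0$ are thus isolated, and dividing by a power of
$z-z_0$ extends $[\tilde v]$ holomorphically across each of them. Hence
$\tilde u=[\tilde v]$ is a Floer curve.

As $s\to+\infty$, the sum $\xi_0+\xi$ tends to zero uniformly in $t$, so
$\tilde u(s,t)\to\phi^0_{-t}[u(t)]$. As $s\to-\infty$, we have
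$|u+\xi|\leq Ce^{(2L+1)|s|}=o(|\xi_0|)$, so $\tilde u(s,t)\to[e_n]=u^0_n$ uniformly
in $t$.
\end{proof}

\section{Completing the proof}\label{s:end}

\begin{proof}[Proof of theorem \ref{true}]
By lemma \ref{gaps}, the set of $V\in\VV$ for which $\del_1f(0,\cdot,\cdot)+V$ has
infinitely many gaps is residual. Fix such a $V$ and apply proposition \ref{points}
to $f+Vw$. For almost every $c$ we obtain smooth solutions $u_k$ of \eqref{fix} for
$f+(V+c)w$, where $k$ runs through an infinite set. The distance from $u_k(t)$ to
$\IC e_k+\IC e_{-k}$ tends to zero uniformly in $t$.

These planes are mutually orthogonal, and $\Psi$ has norm $\psi_k\to0$ on them. After
discarding finitely many $k$, the fixed points $[u_k(0)]$ are therefore pairwise
different, and every $u_k$ satisfies the hypothesis of proposition \ref{curves} for
$f+(V+c)w$. Enumerate these fixed points as $u^1_n$, $n\in\IN$. Proposition
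\ref{curves} provides, for each $n$, a Floer curve connecting $u^0_n$ and $u^1_n$.
\end{proof}

\end{document}
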